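\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem}{Main Theorem}
\newcommand{\BN}{\mathcal{BN}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The Bar-Natan skein module of the solid torus with arbitrary boundary and the homology of two-row Springer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper computes the Bar-Natan skein module of the solid torus for every boundary curve system and every commutative Frobenius algebra. For the algebra $\Z[x]/(x^2)$ and $2n$ curves of winding number at least two, the module is the sum of the homologies of all two-row Springer varieties of size $2n$, together with an explicit amount of $2$-torsion. We also give a planar presentation for the skein modules of Seifert fibered spaces with vertical boundary curves.
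\end{abstract}
\maketitle

\section{Introduction}

In \cite{AF}, Asaeda and Frohman use the local relations of \cite{BN} to define a skein module of surfaces in a three-manifold, and in \cite{Ka1}, Kaiser extends the definition to any commutative Frobenius algebra. Building on Khovanov's work \cite{Kh}, Russell \cite{R1} proves that for the algebra $\Z[x]/(x^2)$, the skein module of the solid torus with $2n$ longitudes on its boundary is the homology of the $(n,n)$ Springer variety. Heyman \cite{H} finds the rank of an equivariant deformation of this module. Hogancamp, Rose, and Wedrich \cite{HRW} develop the associated dotted Temperley--Lieb category. Goertz \cite{G} builds a TQFT from surface skein modules over a general algebra and studies the solid torus in that setting. As far as we know, the existing computations for the solid torus all concern longitudes. For other curve systems there is Kaiser's presentation by a tunneling graph \cite{Ka2}, but that graph is difficult to determine.

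Our main goal is to remove both restrictions from Russell's theorem. The Main Theorem, stated in Section \ref{theiso}, gives a closed formula for the skein module of the solid torus $V$ with any boundary curve system over any commutative Frobenius algebra, whether or not nonorientable surfaces are allowed. For example, let $\mathcal{B}_{\lambda}$ be the Springer variety of Jordan type $\lambda$, and let $c$ consist of $2n$ parallel curves, each winding at least twice around $V$. For the algebra $\Z[x]/(x^2)$, we obtain
$$\BN(V,c)\;\cong\; H_*(\mathcal{B}_{n,n};\Z)\;\oplus\;\bigoplus_{d=1}^{n} H_*(\mathcal{B}_{n+d,n-d};\,\Z\oplus\Z/2).$$
The first summand is Russell's module. The other summands are new, and they do not depend on the slope of the curves.

The planar relations that we use come from \cite{AF} and \cite{R1}. For longitudes, our spanning set generalizes the standard dotted matchings of Russell and Tymoczko \cite{RT}, and its independence is detected by forgetting the embedding of a surface, as in \cite{RT} and the polynomial representation of \cite{HRW}. This fails for other slopes, where distinct elements can come from the same abstract surface. The new ingredient is an invariant $\Psi$ which also records the components crossed by a path from the boundary to the core of $V$.

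Section \ref{prelim} collects definitions. Section \ref{bnmod} produces a spanning set for the skein module. Section \ref{inv} constructs $\Psi$. Section \ref{isom} proves the Main Theorem and relates it to Springer varieties. Section \ref{seif} extends Russell's description of the relations to Seifert fibered spaces.

\section{Preliminaries}\label{prelim}

\subsection{The Bar-Natan skein module}

Fix a commutative ring $R$ and a commutative Frobenius algebra $A$ over $R$. As an $R$-module, $A$ is taken to be finitely generated, projective, and faithful; for instance, it may be free of any positive finite rank. Write $\eps$ for the counit and $\Delta(a)=a'\otimes a''$ for the comultiplication, with the sum suppressed. Recall that $\Delta$ is coassociative and cocommutative and that $\Delta(a)=(a\otimes 1)\Delta(1)=(1\otimes a)\Delta(1)$. The \emph{handle element} $h\in A$ is defined by $a'a''=ha$. Let $\Delta^k:A\to A^{\otimes k}$ be the iterated comultiplication, with $\Delta^0=\eps$ and $\Delta^1=\id$.

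Since $a=\eps(a')a''$, we have $A=\eps(A)A$, so $\eps$ is onto by Nakayama's lemma. Fix $\omega\in A$ with $\eps(\omega)=1$, and let $A_0=\ker\eps$. Then $A=R\omega\oplus A_0$, and
\begin{equation}\label{delta}
\Delta(a)=\omega\otimes a+\delta(a),\qquad\text{where }\ \delta(a)=(1\otimes a)\,\delta(1)\in A_0\otimes A.
\end{equation}
In particular, $A\otimes A=\Delta(A)+A_0\otimes A$. The \emph{classical algebra} is $\Z[x]/(x^2)$ with $\eps(1)=0$ and $\eps(x)=1$. For it, $\Delta(1)=1\otimes x+x\otimes 1$, $\omega=x$, $A_0=\Z\cdot1$, and $h=2x$. A mark labeled $x$ is called a dot.

\begin{definition}
Let $M$ be a compact oriented three-manifold and $c\subset\partial M$ a closed one-manifold. A marked surface is a compact, properly embedded surface carrying finitely many points labeled by elements of $A$. The skein module $\BN_A(M,c)$ is the $R$-module generated by the marked surfaces with boundary $c$, up to isotopy rel boundary, subject to the following relations.
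\begin{itemize}
\item[(L)] Marks are linear in their labels and move freely within a component. A mark labeled $1$ may be erased, and two marks on one component may be replaced by their product.
\item[(S)] A sphere labeled $a$, bounding a ball that misses the rest of the surface, may be replaced by the scalar $\eps(a)$.
\item[(NC)] If $D$ is a disk meeting the surface exactly in $\partial D$, the surface equals the result of compressing along $D$ and placing $\Delta(1)$ on the two new disks.
\end{itemize}
\end{definition}

We allow nonorientable surfaces. Allowing only orientable ones, as in \cite{R1}, gives a module $\BN^{or}_A(M,c)$. Both are generated by marked incompressible surfaces \cite{AF, Ka1}. Here incompressible means that no sphere component bounds a ball and no essential curve bounds a disk $D$ as in (NC).

\begin{lemma}\label{trivial}
If a curve $\gamma$ bounds a disk in $\partial M-c$, then $\BN_A(M,c\cup\gamma)\cong A\otimes\BN_A(M,c)$. The same holds for $\BN_A^{or}$.
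\end{lemma}

\begin{proof}
Send $a\otimes S$ to the union of $S$ and a boundary-parallel disk labeled $a$. In the other direction, write $\Delta(1)=\sum_i a_i\otimes b_i$ and send $S$ to $\sum_i a_i\otimes S_i$, where $S_i$ is $S$ with $\gamma$ capped off by a disk labeled $b_i$ and pushed into $M$. The two composites are the identity by (S) and (NC).
\end{proof}

\subsection{Cup diagrams}

\begin{definition}
A cup diagram $\pi$ on nodes $1,\ldots,m$ is a set of disjoint arcs above the line of nodes, joining some of the nodes in pairs, such that no unmatched node lies under an arc. The unmatched nodes are called free. Write $|\pi|$ for the number of arcs and $J(\pi)$ for the set of their right endpoints.
\end{definition}

The set $J(\pi)$ determines $\pi$: reading from the left, each right endpoint is joined to the nearest unused node before it. For $2j\le m$, the number of cup diagrams with $j$ arcs is the ballot number $\beta(m,j)=\binom{m}{j}-\binom{m}{j-1}$. For $2i\le m$, define
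$$H_A(m,i)=\bigoplus_{|\pi|\le i}A_0^{\otimes|\pi|}=\bigoplus_{j=0}^{i}\big(A_0^{\otimes j}\big)^{\oplus\beta(m,j)}.$$
For the classical algebra, this is the homology of $\mathcal{B}_{m-i,i}$; see Lemma \ref{springer}.

Let $\theta_\pi:A^{\otimes m}\to A_0^{\otimes|\pi|}$ apply the projection $a\mapsto a-\eps(a)\omega$ in the positions $J(\pi)$ and $\eps$ in all other positions. Write $\sigma\prec\pi$ if $|\sigma|<|\pi|$, or if $|\sigma|=|\pi|$ and the elements of $J(\sigma)$ have a larger sum than those of $J(\pi)$. This is a partial order.

\begin{lemma}\label{tri}
Let $\sigma$ have $j$ arcs, labeled $b_1,\ldots,b_j\in A_0$ in the order of their right endpoints. Let $y\in A^{\otimes m}$ have $\Delta(b_k)$ at the ends of the $k$th arc and a tensor $w$ on the free nodes. Then $\theta_\sigma(y)=\eps^{\otimes(m-2j)}(w)\,b_1\otimes\cdots\otimes b_j$, and $\theta_\pi(y)=0$ unless $\sigma=\pi$ or $\sigma\prec\pi$.
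\end{lemma}

\begin{proof}
The first claim follows from $(\eps\otimes\id)\Delta=\id$. Since $(\eps\otimes\eps)\Delta(b_k)=0$, we have $\theta_\pi(y)=0$ unless $J(\pi)$ meets every arc of $\sigma$. In that case $|\sigma|\le|\pi|$. If equality holds, $J(\pi)$ consists of one endpoint of each arc of $\sigma$. Then either $J(\pi)=J(\sigma)$ or $J(\pi)$ has the smaller sum.
\end{proof}

\section{The solid torus with boundary curve system $c$}\label{bnmod}

By Lemma \ref{trivial}, we may assume that $c\subset\partial V$ consists of $m$ parallel essential curves. Their \emph{winding number} $p\ge0$ is the absolute value of their class in $H_1(V)=\Z$. Meridians have $p=0$, and longitudes have $p=1$.

\subsection{Characterizing the generators}

\begin{lemma}\label{parity}
Let $p\ge1$ and $\partial S=c$. A component of $S$ with an even number of boundary curves separates $V$ and is orientable. At most one component has an odd number of boundary curves. Such a component is one-sided, and it can exist only when $p$ is even.
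\end{lemma}

\begin{proof}
The group $H_2(V,\partial V;\Z/2)=\Z/2$ injects into $H_1(\partial V;\Z/2)$, where each curve of $c$ is nonzero. So a component is null-homologous mod $2$, that is, separating, exactly when it has an even number of boundary curves. A separating surface is two-sided and hence orientable.

Suppose $S_0$ has an odd number of boundary curves. Its boundary vanishes in $H_1(V;\Z/2)$, so $p$ is even. An odd number of terms $\pm p$ cannot sum to zero, so $S_0$ is nonorientable. An orientation-reversing loop on $S_0$ can be pushed off to meet $S_0$ once and miss the other components. Their classes therefore differ from that of $S_0$, so they are zero.
\end{proof}

We use the following classification. The one-sided case is due to Rubinstein \cite{Ru}; see also \cite{F} and \cite[Section 3]{DW}.

\begin{theorem}\label{class}
A connected incompressible surface in $V$ with no inessential boundary curves is a meridian disk, a boundary-parallel annulus with boundary of nonzero winding number, or a one-sided surface with one boundary curve. A curve bounds such a one-sided surface exactly when its winding number is even and nonzero, and the surface is then unique up to isotopy.
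\end{theorem}

The isotopy may be taken rel boundary, since a diffeomorphism of $V$ that is the identity on $\partial V$ is isotopic to the identity rel boundary.

We describe surfaces by planar pictures, in the generality needed for Section \ref{seif}. Let $M$ be an oriented Seifert fibered space over a compact oriented surface $\Sigma$ with cone points. Let $b\subset\partial\Sigma$ be a finite set, whose preimage is the curve system.

\begin{definition}
A diagram is a compact one-manifold in $\Sigma$ carrying marks labeled by $A$. Its endpoints are the points of $b$ and possibly some cone points of even order, and it misses the other cone points. The surface of a diagram is its preimage in $M$, except that near a cone point where a strand ends we insert the one-sided surface of Theorem \ref{class}.
\end{definition}

For $p\ge1$, the solid torus fibers over a disk $D$ so that the curves of $c$ are fibers. The center $o$ of $D$ is a cone point of order $p$, or an ordinary point if $p=1$. Number the points of $b$ as nodes $1,\ldots,m$ in cyclic order, starting from a base point $*\in\partial D-b$.

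\begin{lemma}\label{gen}
For $p\ge1$, every incompressible surface with boundary $c$ is isotopic rel boundary to the surface of a diagram in $D$.
\end{lemma}

\begin{proof}
By an innermost disk argument each component is incompressible, so Theorem \ref{class} applies to it. An annulus component cuts off a solid torus in which the curves of $c$ are longitudes. That solid torus contains only annuli, and an innermost one is parallel to the gap between two neighboring curves of $c$. Push this annulus into a collar of $\partial V$, make it vertical, and repeat in the complement of the collar. By Lemma \ref{parity}, what remains at the end is empty or a single one-sided component.
\end{proof}

\subsection{Characterizing the relations}

\begin{definition}
Let $\mathcal{P}_A(\Sigma,b)$ be the $R$-module generated by diagrams, up to isotopy fixing $\partial\Sigma$ and the cone points, subject to \textup{(L)} and the following relations.
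\begin{itemize}
\item[(C)] A circle labeled $a$, bounding a disk with no other strands and at most one cone point, may be replaced by the scalar $\eps(ha)$.
\item[(T)] Suppose two diagrams agree outside a disk without cone points, and inside it are the two crossingless matchings of four points. Then they become equal when $\Delta(1)$ is placed on the two strands in each.
\end{itemize}
\end{definition}

For the classical algebra, (T) gives the Type I and Type II relations of \cite{R1} and the annular relation of \cite{AF}.

Taking the surface of a diagram defines a map $\iota:\mathcal{P}_A(\Sigma,b)\to\BN_A(M,c)$. Indeed, the circle in (C) lifts to the boundary of a solid torus, which evaluates to $\eps(ha)$ by (NC) and (S). For (T), the preimage of the disk is a product with $S^1$. Consider the surface that shows one matching over half of $S^1$ and the other matching over the other half, with two saddles between. It is obtained from either vertical surface by adding one tube, and applying (NC) to each of these tubes gives (T).

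\subsection{Standard elements}\label{standard}

Let $p\ge1$, and write $\mathcal{P}_m=\mathcal{P}_A(D,b)$. If $p$ and $m$ are both odd, there are no surfaces and no diagrams, so we exclude that case. Set
$$I=\begin{cases}A&\text{if }p=1,\\ hA&\text{if }p\ge2\text{ and }m\text{ is even},\\ 0&\text{if }m\text{ is odd}.\end{cases}$$

There are two kinds of maps $\mathcal{P}_{m-2}\to\mathcal{P}_m$ that add a small arc labeled $a$ near $\partial D$. For $1\le i<m$, the map $U_i(a)$ adds an arc away from $*$ whose ends become nodes $i$ and $i+1$. The map $O(a)$ adds an arc around $*$ whose ends become nodes $m$ and $1$. Note that $O(a)U_i(b)=U_{i+1}(b)O(a)$. When $p$ is even, let $F(a)\in\mathcal{P}_1$ be a single strand ending at $o$, labeled $a$. Finally, let
$$Z(a)=O(a)\emptyset-U_1(a)\emptyset\in\mathcal{P}_2.$$
The two terms are arcs passing on opposite sides of $o$.

\begin{lemma}\label{cross}
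In the even case, $Z(a)=0$ for all $a\in I$.
\end{lemma}

\begin{proof}
For $p=1$ the two arcs are isotopic. For $p\ge2$ we argue as in \cite{AF}. Apply (T) to the arc $U_1(a)\emptyset$ and a small circle around $o$. By (C), one side is $\eps(ha'')\,U_1(a')\emptyset=U_1(ha)\emptyset$. The other side is $O(a'a'')\emptyset=O(ha)\emptyset$.
\end{proof}

Define
$$N=\bigoplus_{t\ge0}A_0^{\otimes t}\otimes A/I,\qquad L=\begin{cases}Rv\oplus N&\text{if }m\text{ is even},\\ N&\text{if }m\text{ is odd},\end{cases}$$
where $v$ is a formal generator. Write $[a]$ for the class of $a$ in $A/I\subset N$. The \emph{core} of $v$ is the empty diagram. The core of $b_1\otimes\cdots\otimes b_t\otimes[a]$ is
$$O(b_1)\cdots O(b_t)Z(a)\quad(m\text{ even}),\qquad\qquad O(b_1)\cdots O(b_t)F(a)\quad(m\text{ odd}).$$
This is well defined by Lemma \ref{cross}. These cores have $0$, $2t+2$, and $2t+1$ nodes, respectively. Let $L_{\le\ell}$ be the sum of the summands of $L$ whose cores have at most $\ell$ nodes.

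\begin{definition}
A standard element of $\mathcal{P}_m$ is built from a cup diagram $\pi$ on $m$ nodes, with arcs labeled by elements of $A_0$. A core is placed on an initial segment of the free nodes, and the remaining free nodes are joined in consecutive pairs by arcs labeled $\omega$. All arcs outside the core are drawn with $*$ and $o$ on the same side.
\end{definition}

Forming standard elements gives a linear map
$$\Theta:\bigoplus_{\pi}A_0^{\otimes|\pi|}\otimes L_{\le m-2|\pi|}\longrightarrow\mathcal{P}_m.$$

\begin{theorem}\label{span}
The map $\Theta$ is onto.
\end{theorem}

\begin{proof}
By (C), the module $\mathcal{P}_m$ is spanned by diagrams without circles. This settles $m\le1$, and we proceed by induction. Let
$$\mathcal{U}=\sum_iU_i(A)\mathcal{P}_{m-2},\qquad \mathcal{U}_0=\sum_iU_i(A_0)\mathcal{P}_{m-2}.$$
Given $y\in\mathcal{P}_{m-2}$ and $1\le i\le m-2$, apply (T) to the new arc of $U_i(1)y$ and the strand at node $i+2$. This moves the new arc to nodes $i+1$ and $i+2$. Expanding $\Delta(1)$ on both sides by Eq.~\ref{delta}, with the first factor on the new arc, gives $U_i(\omega)y\equiv U_{i+1}(\omega)y$ modulo $\mathcal{U}_0$. Hence
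$$\mathcal{U}=\mathcal{U}_0+U_{m-1}(\omega)\mathcal{P}_{m-2}.$$
The maps $U_{m-1}(\omega)$ and $U_i(b)$ for $b\in A_0$ take standard elements to standard elements. By induction, $\mathcal{U}$ lies in the image of $\Theta$.

It remains to show that cores span $\mathcal{P}_m/\mathcal{U}$. Removing innermost arcs one at a time, we see that a diagram without circles is obtained from $\emptyset$ or $F(a)$ by applying maps $U_i$ and $O$. If any $U_i$ occurs, it can be commuted past the maps $O$, and the diagram lies in $\mathcal{U}$. So the quotient is spanned by the diagrams $O(a_1)\cdots O(a_t)\emptyset$ or $O(a_1)\cdots O(a_t)F(a)$. For $y\in\mathcal{P}_k$, relation (T) gives
$$O(a')O(a'')y=U_1(a')U_{k+1}(a'')y,\qquad O(a')F(a'')=U_1(a')F(a'').$$
Thus a diagram with $\Delta(a)$ on two consecutive strands of this list lies in $\mathcal{U}$. Since $A\otimes A=\Delta(A)+A_0\otimes A$, we can move the labels into $A_0$ one at a time from the left, until only the last label is unrestricted. In the odd case this produces cores. In the even case it does so after we replace the final $O(a_t)\emptyset$ by $Z(a_t)$, which changes the element by a member of $\mathcal{U}$.
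\end{proof}

\section{The invariant $\Psi$}\label{inv}

\subsection{Operators on $L$}

Let $s=-1$ if $m$ is even and $s=1$ if $m$ is odd.

\begin{lemma}\label{ops}
There are operators $\lambda_a$ on $L$, linear in $a\in A$, with the following properties.
\begin{enumerate}
\item $\lambda_bu=b\otimes u$ for $b\in A_0$ and $u\in N$.
\item $\lambda_{a'}[a'']=s[a]$.
\item $\lambda_{a'}\lambda_{a''}=\eps(a)\,\id$.
\item If $m$ is even, $\lambda_av=\eps(a)v+[a]$. In particular, $\lambda_av=\eps(a)v$ for $a\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\delta(a)=\delta'(a)\otimes\delta''(a)$. On $N$, define $\lambda_b$ by (1), and define $\lambda_\omega$ by induction on tensor length:
$$\lambda_\omega[a]=s[a]-\delta'(a)\otimes[\delta''(a)],\qquad \lambda_\omega(b\otimes u)=-\delta'(b)\otimes\lambda_{\delta''(b)}u\quad(b\in A_0).$$
The first formula is well defined because $\delta(I)\subset A_0\otimes I$, and it gives (2).

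Let $Q(a)=\lambda_{a'}\lambda_{a''}-\eps(a)\id$ on $N$. The second formula says that $Q(b)=0$ for $b\in A_0$, so $Q(a)=\eps(a)Q(\omega)$. Coassociativity now gives
$$Q(\omega)\lambda_a=Q(a')\lambda_{a''}=\lambda_{a'}Q(a'')=\lambda_aQ(\omega).$$
Together with (2), it also gives
$$Q(\omega)[a]=Q(a')[a'']=s^2[a]-[a]=0.$$
The elements $[a]$ generate $N$ under the operators $\lambda_b$. Therefore $Q(\omega)=0$, and (3) holds on $N$.

When $m$ is even, define $\lambda_av$ by (4). Then $\lambda_{a'}\lambda_{a''}v=\lambda_av+\lambda_{a'}[a'']=\lambda_av-[a]=\eps(a)v$.
\end{proof}

\subsection{Winding regions and genus}

Suppose $p\ge2$ and $m$ is even. Fix a prime $\ell$ dividing $p$ and a generator $\varphi$ of $H^1(V;\Z/\ell)$. Call a subset of $V$ \emph{winding} if it contains a loop on which $\varphi$ is nonzero. Given $S$ with boundary $c$, call the components of $V-S$ \emph{regions}. By Lemma \ref{parity}, every component of $S$ separates. So the regions are the vertices of a tree whose edges are the components of $S$.

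\begin{lemma}\label{wind}
There is a winding region. Every component of $S$ that separates two winding regions has positive genus.
\end{lemma}

\begin{proof}
We use coefficients in $\Z/\ell$. Since the regions form a tree, the Mayer--Vietoris sequence shows that $H^1(V)$ injects into the sum of the first cohomologies of the regions. This proves the first claim.

Let a component $S_0$ cut $V$ into winding pieces $V_1$ and $V_2$, and suppose it has genus zero. Then $H_1(S_0)$ is generated by curves of $c$, on which $\varphi$ vanishes because $\ell$ divides $p$. So $(\varphi|_{V_1},0)$ and $(0,\varphi|_{V_2})$ are independent elements of the kernel of $H^1(V_1)\oplus H^1(V_2)\to H^1(S_0)$. This kernel is the image of the one-dimensional space $H^1(V)$, a contradiction.
\end{proof}

We also need a notion of genus that covers nonorientable surfaces. Let $p$ and $m$ be arbitrary, and let $S_0$ be a component of $S$ with $k$ boundary curves. If $p\ge1$ and $k$ is odd, set $\kappa=1-\chi(F)$, where $F$ is the one-sided surface of Theorem \ref{class}. Otherwise set $\kappa=0$. Define
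$$g(S_0)=\tfrac12\big(2-\chi(S_0)-k-\kappa\big).$$
For an orientable surface this is the usual genus. A compression that leaves $S_0$ connected lowers $g$ by one. Under a compression that disconnects $S_0$, the value of $g$ is the sum of its values on the two pieces; here we use that, for $p\ge1$, at most one piece has an odd number of boundary curves. Finally, $g$ vanishes on spheres and on the surfaces of Theorem \ref{class}. Since $S_0$ can be compressed to such surfaces, $g(S_0)$ is a nonnegative integer.

\subsection{Construction}

Fix a base point in $\partial V-c$, lying over $*$ when $p\ge1$. For $p=0$, set $L=Rv$. A path $\gamma$ starting at the base point and transverse to $S$ is \emph{admissible} if
\begin{itemize}
\item $p\le1$ and $\gamma$ is constant,
\item $p\ge2$, $m$ is even, and $\gamma$ ends in a winding region, or
\item $p\ge2$, $m$ is odd, and $\gamma$ ends on the one-sided component of $S$.
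\end{itemize}

Suppose $\gamma$ meets $S$ in $t$ points, ordered along $\gamma$. To a component $S_0$ with total label $a$, assign
$$\Delta^{k}\big(h^{g(S_0)}a\big),$$
with one tensor factor for each boundary curve of $S_0$ and one for each point of $\gamma\cap S_0$. The product over all components is an element of $A^{\otimes m}\otimes A^{\otimes t}$. To its last $t$ factors, apply the map
$$x_1\otimes\cdots\otimes x_t\longmapsto\begin{cases}\lambda_{x_1}\cdots\lambda_{x_t}v&\text{in the first two cases},\\ \lambda_{x_1}\cdots\lambda_{x_{t-1}}[x_t]&\text{in the third}.\end{cases}$$
Call the result $\Psi(S,\gamma)\in A^{\otimes m}\otimes L$.

\begin{theorem}\label{psi}
The element $\Psi(S,\gamma)$ does not depend on the admissible path $\gamma$. It defines a linear map $\Psi:\BN_A(V,c)\to A^{\otimes m}\otimes L$.
\end{theorem}

\begin{proof}
The value depends on $\gamma$ only through the sequence of components that $\gamma$ meets. By coassociativity and Lemma \ref{ops}(3), two consecutive crossings of the same component can be deleted from this sequence without changing the value.

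Let $p\ge2$ and $m$ be even. The sequence is a walk in the tree of regions, so the value depends only on the region where $\gamma$ ends. Now extend $\gamma$ across one component of positive genus. The label $h^{g}a$ lies in $hA=I$. Since $\Delta^k$ is $A$-linear in each factor, the new last factor may be taken in $I$. By Lemma \ref{ops}(4), it acts on $v$ through $\eps$, so the value is unchanged. By Lemma \ref{wind}, any two winding regions are joined by a sequence of such extensions.

Let $p\ge2$ and $m$ be odd, and let $S_0$ be the one-sided component. The other components cut $V$ into pieces forming a tree, and one piece contains $S_0$. Between successive meetings with $S_0$, the path makes a closed walk in this tree, which can be deleted. The sequence reduces to the geodesic from the base point to that piece, followed by some number of meetings with $S_0$. Lemma \ref{ops}(2), with $s=1$, reduces that number to one. So in all cases the value is independent of $\gamma$.

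Isotopy and (L) clearly preserve the value. Relations (S) and (NC) compare a surface $S$ with a surface $S'$ that differs from it only in an interior ball $B$. Here $S'\cap B$ is empty or is a pair of disks. We claim that some path missing $B$ is admissible for both surfaces. This is clear if $p\le1$. In the even case, take a loop in $V-S'$ on which $\varphi\ne0$. Each component of $B-S'$ meets $\partial B$ in a connected set, so the loop can be pushed off $B$ within $V-S'$. It then misses $S$ as well, and we let $\gamma$ end on it. In the odd case, let $\gamma$ end outside $B$ on the one-sided component of $S'$. The component of $S$ through that point is also one-sided. This proves the claim.

Using such a path, (S) is respected because a sphere labeled $a$ contributes $\eps(a)$. A compression that keeps a component connected lowers $g$ by one and multiplies the label by $h$, so the value is unchanged. For a compression that disconnects a component, invariance is the identity
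$$\Delta^{k_1+k_2}\big(h^{g_1+g_2}a\big)=\Delta^{k_1}\big(h^{g_1}a'\big)\otimes\Delta^{k_2}\big(h^{g_2}a''\big).\qedhere$$
\end{proof}

\section{Relating $\BN_A(V,c)$ to Springer varieties}\label{isom}

\subsection{The isomorphism}\label{theiso}

\begin{theorem}\label{basis}
For $p\ge1$, the maps $\Theta$ and $\iota:\mathcal{P}_m\to\BN_A(V,c)$ are isomorphisms, and $\Psi$ is injective.
\end{theorem}

\begin{proof}
Both maps are onto, by Theorem \ref{span} and Lemma \ref{gen}. It is therefore enough to show that $\Psi\iota\Theta$ is injective.

Every component of the surface of a diagram without circles has $g=0$. When $p\ge2$ and $m$ is even, the region over $o$ is winding. So for $p\ge2$ we may evaluate a standard element using a path that runs from $*$ toward $o$ and meets only strands of the core, each at most once. It follows, for every $p\ge1$, that $\Psi$ of a standard element is $\Psi$ of its core, tensored with $\Delta(a)$ for each other arc with label $a$.

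Apply $\eps$ to all boundary factors of $\Psi$ of a core. The empty core gives $v$. The core $F(a)$ gives $[a]$, and $Z(a)$ gives $\lambda_av-\eps(a)v=[a]$. Each further $O(b)$ applies $\lambda_b$. By Lemma \ref{ops}(1), the core of $u\in L$ therefore gives back $u$. The arcs labeled $\omega$ contribute $(\eps\otimes\eps)\Delta(\omega)=1$.

Now let $y=\sum_\pi y_\pi$ be a nonzero element of the domain of $\Theta$, and choose $\pi$ minimal for $\prec$ with $y_\pi\ne0$. By Lemma \ref{tri} and the previous paragraph,
$$(\theta_\pi\otimes\id_L)\,\Psi\iota\Theta(y)=y_\pi\in A_0^{\otimes|\pi|}\otimes L.$$
This is nonzero, since $L_{\le m-2|\pi|}$ is a direct summand of $L$.
\end{proof}

If $p=0$ or $m=0$, Theorem \ref{class} shows that the only incompressible surface consists of $m$ meridian disks. Labeling these disks gives a surjection $A^{\otimes m}\to\BN_A(V,c)$, and $\Psi$ is its inverse. The same argument applies to $\BN_A^{or}$. If $p\ge1$, Lemma \ref{parity} shows that every surface with boundary $c$ is orientable when $m$ is even and that none is when $m$ is odd. Grouping the domain of $\Theta$ by the summands of $L$ and applying Lemma \ref{trivial}, we arrive at the following result.

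\begin{maintheorem}
Let $A$ be a commutative Frobenius algebra with handle element $h$ and $A_0=\ker\eps$. Let $c$ be any curve system on the boundary of the solid torus $V$, with $k$ inessential curves and $m$ essential curves of winding number $p$. Then $\BN_A(V,c)\cong A^{\otimes k}\otimes W$, where
$$W=\begin{cases}
A^{\otimes m}&\text{if }p=0\text{ or }m=0,\\[3pt]
H_A(2n,n)&\text{if }p=1,\ m=2n,\\[3pt]
H_A(2n,n)\oplus\displaystyle\bigoplus_{d=1}^{n}H_A(2n,n-d)\otimes A_0^{\otimes(d-1)}\otimes A/hA&\text{if }p\ge2,\ m=2n,\\[3pt]
\displaystyle\bigoplus_{d=0}^{n}H_A(2n+1,n-d)\otimes A_0^{\otimes d}\otimes A&\text{if }p\ge2\text{ is even},\ m=2n+1,\\[3pt]
0&\text{if }p\text{ and }m\text{ are odd}.
\end{cases}$$
The module $\BN^{or}_A(V,c)$ is given by the same formula, except that it is zero in the fourth case.
\end{maintheorem}

\subsection{Two-row Springer varieties}

For the rest of this section, $A$ is the classical algebra. Identify $A$ with $H_*(S^2)$, so that $x$ is the class of a point and $1$ is the fundamental class. Multiplying the $k$th factor of $A^{\otimes m}=H_*((S^2)^m)$ by $x$ is then the cap product with the generator of $H^2$ of the $k$th sphere.

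Fix a point $q\in S^2$. In \cite[Section 2]{R2}, Russell shows that $\mathcal{B}_{m-i,i}$ is homeomorphic to the union, over all cup diagrams $\sigma$ with $i$ arcs, of the spaces
$$S_\sigma=\{(x_1,\ldots,x_m)\in(S^2)^m : x_k=x_l\text{ for each arc }(k,l),\ x_k=(-1)^kq\text{ for each free node }k\}.$$
The homology of $\mathcal{B}_{m-i,i}$ is free abelian of total rank $\binom mi$ \cite{Sp}. For a cup diagram $\pi$, let $e_\pi\in A^{\otimes m}$ have $\Delta(1)$ on each arc and $x$ on each free node. The next lemma is essentially contained in \cite{RT, R2}.

\begin{lemma}\label{springer}
The inclusion into $(S^2)^m$ identifies $H_*(\mathcal{B}_{m-i,i})$ with the free abelian group on the classes $e_\pi$ with $|\pi|\le i$. In particular, $H_*(\mathcal{B}_{m-i,i})\cong H_A(m,i)$.
\end{lemma}

\begin{proof}
Joining consecutive free nodes extends $\pi$ to a cup diagram $\sigma$ with $i$ arcs, and $e_\pi$ comes from $H_*(S_\sigma)$. By Lemma \ref{tri}, the matrix $\theta_{\pi'}(e_\pi)$ is unitriangular. So these classes form a basis of a direct summand of $A^{\otimes m}$ of rank $\sum_{j\le i}\beta(m,j)=\binom mi$. The image of $H_*(\mathcal{B}_{m-i,i})$ contains this summand, and comparing ranks finishes the proof.
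\end{proof}

The second case of the Main Theorem is thus the theorem of \cite{R1}. Since $A/hA=\Z\oplus\Z/2$, the third case is the formula in the introduction. The fourth case is $\bigoplus_{d=0}^nH_*(\mathcal{B}_{n+1+d,n-d})\otimes A$, which is free of rank $2^{2n+1}$. In the third case, the identification also respects the action of dots once torsion is removed.

\begin{theorem}
Let $p\ge2$ and $m=2n$. Then $\Psi$ induces an isomorphism
$$\BN_A(V,c)/\mathrm{torsion}\;\cong\;\bigoplus_{d=0}^nH_*(\mathcal{B}_{n+d,n-d}).$$
Adding a dot next to the $k$th curve of $c$ corresponds to the cap product with the class pulled back from the $k$th sphere.
\end{theorem}

\begin{proof}
The quotient of $L$ by its torsion has basis $z^0=v$ and $z^d=1^{\otimes(d-1)}\otimes[1]$ for $d\ge1$. The formulas in the proof of Lemma \ref{ops} give $\lambda_1z^d=z^{d+1}$ and $\lambda_xz^d=(-1)^dz^d$ in this quotient. So $\Psi$ induces a map $\overline{\Psi}$ to $A^{\otimes2n}[z]$. By construction, a dot next to the $k$th curve multiplies the $k$th factor by $x$.

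In a diagram, an arc crossed by the path contributes $x\otimes x\otimes x$ if it is dotted and $\Delta(1)\otimes x+x\otimes x\otimes1$ if it is not. Here the last factor belongs to the crossing. The coefficient of $z^d$ in $\overline\Psi$ is therefore a signed sum of tensors with $\Delta(1)$ on at most $n-d$ arcs of a crossingless matching and $x$ elsewhere. These are classes in $H_*(\mathcal{B}_{n,n})$ of degree at most $2(n-d)$. By Lemma \ref{springer}, they lie in $H_*(\mathcal{B}_{n+d,n-d})$.

By Theorem \ref{basis}, the torsion-free quotient has a basis of standard elements indexed by the pairs $(\pi,d)$ with $|\pi|\le n-d$. These have label $1$ on each arc of $\pi$ and have the core of $z^d$. The image of such an element is $e_\pi z^d$ plus lower powers of $z$. By triangularity, these images form a basis of $\bigoplus_dH_*(\mathcal{B}_{n+d,n-d})z^d$.
\end{proof}

\subsection{On degree and torsion}

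As in \cite{R1}, an annular configuration with $r$ dots has degree $2r$. The standard element indexed by $(\pi,d)$ above has $n-|\pi|-d$ dots. For $d\ge1$, replacing $[1]$ by $[x]$ in its core gives a generator of order two with one more dot. Summing the ballot numbers gives the following.

\begin{cor}
Let $p\ge2$ and $m=2n$. The degree zero part of $\BN_A(V,c)$ is free of rank $\binom{2n}{n}$. For $1\le r\le n$, the part in degree $2r$ is $(\Z\oplus\Z/2)^{\binom{2n}{n-r}}$.
\end{cor}

For $n=1$, the torsion element is the difference of the two dotted annuli on opposite sides of the core of $V$. In the correspondence of \cite{R1}, the part in degree $2n$ plays the role of $H_0$. Here that part is $\Z\oplus\Z/2$ for every $n\ge1$. So for $p\ge2$, the skein module with this grading is not the integral homology of any space.

\section{Seifert fibered spaces}\label{seif}

Russell's theorem rests on the fact that Type I and Type II relations account for all relations among annular configurations. Theorem \ref{basis} lets us prove the analogous statement well beyond the solid torus. For closed Seifert fibered spaces and the classical algebra, a planar module of this kind was introduced in \cite{AF}.

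\begin{theorem}\label{seifert}
Let $M$ be an oriented Seifert fibered space over a compact, connected, oriented surface $\Sigma$ with nonempty boundary. Let $c$ be the preimage of a finite set $b\subset\partial\Sigma$. For every commutative Frobenius algebra $A$, the map $\iota:\mathcal{P}_A(\Sigma,b)\to\BN_A(M,c)$ is an isomorphism.
\end{theorem}

Choose disjoint arcs, missing $b$ and the cone points, that cut $\Sigma$ into disks with at most one cone point each. Their preimage $E$ is a union of annuli that cuts $M$ into a union $M'$ of fibered solid tori. For closed one-manifolds $e$ and $e'$ in the interior of $E$, let $\BN(e,e')$ be the skein module of $M'$ with boundary $c$, together with $e$ on one copy of $E$ and $e'$ on the other. Given $y\in\BN(e,e')$, a marked cobordism $f\subset E\times[0,1]$ between $e$ and $e'$ can be attached along either copy of $E$. Call the results $fy$ and $yf$. The following is the usual gluing formula for skein modules; compare \cite{W, G}.

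\begin{lemma}\label{glue}
Gluing identifies $\BN_A(M,c)$ with the quotient of $\bigoplus_e\BN(e,e)$ by all elements $fy-yf$.
\end{lemma}

\begin{proof}
Gluing gives a well-defined map from the quotient. For the inverse, fix a collar of $E$ and cut a marked surface along levels of the collar that are transverse to it and miss its marks. Two choices of level give $fy$ and $yf$, where $f$ is the part of the surface between them. An isotopy is a composite of isotopies supported in small balls, and each skein relation can be shrunk into a small ball. Such a ball misses a suitable choice of levels, so the relation already holds in $M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seifert}]
Let $e\subset E$ be arbitrary. Apply (NC) to the cylinders over its inessential circles, innermost first, and isotope the other circles to fibers. This writes $e\times[0,1]$ as a finite sum $\sum_ig_if_i$, where $f_i$ goes from $e$ to a union of fibers and $g_i$ goes back. It follows that the quotient in Lemma \ref{glue} is unchanged if we allow only unions of fibers and cobordisms between them. Indeed, $y\mapsto\sum_if_iyg_i$ is inverse to the obvious map.

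When $e$ and $e'$ are unions of fibers, Theorem \ref{basis} identifies $\BN(e,e')$ with the tensor product of the planar modules of the disks. Gluing diagrams then gives maps $\BN(e,e)\to\mathcal{P}_A(\Sigma,b)$. Each component of $E\times[0,1]$ is a solid torus in which the fibers are longitudes. By Lemma \ref{gen}, every cobordism $f$ is therefore a linear combination of surfaces of diagrams. When $f$ and $y$ are diagrams, $fy$ and $yf$ glue to isotopic diagrams in $\Sigma$. We obtain a map $\Phi:\BN_A(M,c)\to\mathcal{P}_A(\Sigma,b)$.

Every diagram can be made transverse to the cutting arcs, so $\Phi\iota=\id$. By Lemma \ref{glue} and the first paragraph, $\BN_A(M,c)$ is spanned by surfaces of glued diagrams, so $\iota$ is onto.
\end{proof}

Theorem \ref{seifert} is a presentation. We obtain a closed formula from it only for the solid torus, and we do not treat handlebodies of higher genus.

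\end{document}
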